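# Lax Generic Factorizations and the Limits that Glue Toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several classical theorems say that a particular limit of toposes and left exact functors is again a topos. Examples are Artin gluing, coalgebras for a comonad, sheaves for a topology, and cofiltered limits. We determine all theorems of this form for Grothendieck toposes and accessible functors. The limits which glue toposes are exactly those whose weight has a cofiltered version of lax generic factorizations. Some of them cannot be built from oplax limits and cofiltered limits.

We also determine which weighted limits the bicategory of profunctors admits. Up to splitting idempotents in the weight, it has the lax limits and no others. The same weights are exactly those which glue presheaf categories along familial functors.

**Contents.** 1. Introduction. 2. Background. 3. Weak generics and pro-generic weights. 4. Gluing with a pro-generic weight. 5. A generic diagram of profunctors. 6. The weights which glue toposes. 7. Limits of profunctors and familial gluing. 8. Examples.

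## 1. Introduction

This paper uses lax generic factorizations to decide which two-dimensional limits preserve toposes, and which preserve presheaf categories.

### 1.1. Gluing theorems

If $T\colon\mathcal E\to\mathcal F$ is a left exact functor between toposes, then the comma category $\mathcal F\downarrow T$ is a topos. Wraith [21] extended this to oplax limits, and Uemura [18] proved a version for $\infty$-toposes. Cofiltered limits of Grothendieck toposes along direct images are toposes [6, 4]. So are the coalgebras for a left exact comonad and the algebras for a left exact idempotent monad. Paré, Rosebrugh and Wood [14] treated arbitrary left exact idempotents, and Kenney [11] found a common generalization of the last three results. On the other hand, algebras for a general left exact monad need not form a topos.

Each of these constructions is a weighted limit, and each theorem is a sufficient condition on the weight. Carboni and Johnstone [1] proved a converse for the *functor*: Artin gluing gives a topos exactly when $T$ preserves pullbacks, and, between presheaf categories, gives a presheaf category exactly when $T$ is familial. We prove the converse for the *weight*.

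There is a parallel question for the bicategory $\mathbf{Prof}$ of small categories and profunctors. It has lax limits, given by collages [16, 2, 5], but is not complete. We will see that one construction answers both questions.

### 1.2. The problem with lax conical colimits

Extending work of Diers [3] and Weber [20], Walker [19] characterized the pseudofunctors $F\colon\mathscr A\to\mathbf{Cat}$ which are lax conical colimits of representables. Write $fx$ for $Ff(x)$. The main requirement is that there be enough elements $x$ for which every morphism $\alpha\colon fx\to gz$ has a universal factorization

$$fx\xrightarrow{\ \nu_x\ }ghx\xrightarrow{\ g\gamma\ }gz,\qquad \nu\colon f\Rightarrow gh,\quad \gamma\colon hx\to z. \tag{1.1}$$

Such weights do glue toposes, but they miss even the sheaf theorem. The weight for that theorem is the terminal one on the 2-category generated by an idempotent comonad $e\Rightarrow 1$. The identity $1x\to ex$ has no factorization (1.1) at all, because there is no 2-cell $1\Rightarrow eh$.

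### 1.3. Weak generics and pro-generic weights

We therefore weaken genericity in two steps. First, we call $x$ *weakly generic* if the factorizations (1.1) of each $\alpha$ form a connected category. Second, we stop asking that an element $y$ come from a single weak generic. Instead we use a cofiltered system of approximations $y\to fx$, and require factorizations to exist and be unique only after passing along this system. We call such weights *pro-generic* (Definition 3.4).

For $E\colon\mathscr A^{\mathrm{co}}\to\mathbf{CAT}$, we write $\mathrm{Gl}(F,E)$ for the limit of $E$ weighted by $A\mapsto (FA)^{\mathrm{op}}$. Every weighted limit of categories has this form. The variance is chosen to match (1.1).

### 1.4. Main results and structure of the paper

Our first main result is Theorem 6.1.

> $\mathrm{Gl}(F,E)$ is a Grothendieck topos for every diagram $E$ of Grothendieck toposes and accessible left exact functors if and only if $F$ is pro-generic.

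For finite weights, the same criterion applies to elementary toposes (Corollary 6.2). We do not treat infinite weights in the elementary case. Our second main result is Theorem 7.3.

> $\mathbf{Prof}$ has all $F$-weighted limits if and only if $F$ is a lax colimit of representables up to idempotent completion. These are also exactly the weights which glue presheaf categories along familial functors.

In Section 3 we introduce our notions of genericity, and show that weak generics describe the closure of the representables under lax colimits. Section 4 proves that pro-generic weights glue toposes.

The main work is in the converses, for which we know of no earlier version. In Section 5 we construct a single diagram of profunctors whose limits can only be well behaved if the weight is. Sections 6 and 7 extract the two theorems from it.

Section 8 gives examples. These include the classification in the conical case, and a gluing construction which is not generated by oplax and cofiltered limits.

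## 2. Background

### 2.1. Weights and cones

Throughout, $\mathscr A$ is a small 2-category, and two-dimensional limits are bilimits. A *weight* is a pseudofunctor $F\colon\mathscr A\to\mathbf{Cat}$. Every bicategory is biequivalent to a 2-category, and every pseudofunctor from a 2-category to $\mathbf{CAT}$ is equivalent to a 2-functor. Thus we lose nothing by taking weights, and any given diagram of categories, to be strict.

An *element* of $F$ is an object of some $FA$. We write $F(x,z)$ for hom-sets in $FA$, and $\mathscr A(f,g)$ for sets of 2-cells. Connected categories are nonempty.

The pointwise idempotent completion of $F$ is denoted $\overline F$. The weights $F$ and $\overline F$ give equivalent limits of any diagram of idempotent complete categories.

The 2-category $\operatorname{el}F$ has the elements of $F$ as objects. A 1-cell $(h,\gamma)\colon x\to z$ consists of a 1-cell $h$ and a morphism $\gamma\colon hx\to z$. A 2-cell $(h,\gamma)\Rightarrow(h',\gamma')$ is a $\nu\colon h\Rightarrow h'$ with $\gamma=\gamma'\nu_x$.

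Given $E\colon\mathscr A^{\mathrm{co}}\to\mathbf{CAT}$, write $h_*=Eh$. An *oplax cone* $X$ consists of objects $X_x\in EA$ for $x\in FA$, and morphisms $X(h,\gamma)\colon X_z\to h_*X_x$, satisfying

$$X(1,1)=1,\qquad X(kh,\delta\cdot k\gamma)=k_*X(h,\gamma)\cdot X(k,\delta),\qquad X(h,\gamma'\nu_x)=\nu_*\cdot X(h',\gamma'). \tag{2.1}$$

It is *strong* if every $X(h,1)\colon X_{hx}\to h_*X_x$ is invertible. The strong cones form the category $\mathrm{Gl}(F,E)$; compare [15].

Dually, a *lax cone* on $D\colon\mathscr A\to\mathbf{CAT}$ has objects $d_x\in DA$ and morphisms $Dh(d_x)\to d_z$. The strong lax cones form the weighted limit $\{F,D\}$.

### 2.2. Lax colimits

Let $\mathscr J$ be a small 2-category. The *lax colimit* of $\Phi\colon\mathscr J^{\mathrm{op}}\to\mathbf{Cat}$ has coprojections $\iota_i$ and universal coherent 2-cells $\iota_i\Phi(s)\Rightarrow\iota_j$ for $s\colon i\to j$. Its objects are pairs $(i,x)$ with $x\in\Phi_i$, and

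$$\operatorname{Hom}\bigl((i,x),(j,z)\bigr)=\operatorname*{colim}_{s\in\mathscr J(i,j)}\Phi_i\bigl(x,\Phi(s)z\bigr). \tag{2.2}$$

Lax colimits of weights are computed pointwise. A *lax colimit of representables* is the case $\Phi_i=\mathscr A(P_i,-)$ for some $P\colon\mathscr J\to\mathscr A$. The weights of [19] are those for which $\mathscr J$ is a 1-category.

For such a weight $F$, the limit $\{F,D\}$ is the *lax limit* of $DP$. Its objects are coherent families of maps $DP_s(d_i)\to d_j$. Likewise $\mathrm{Gl}(F,E)$ is the *oplax limit*, whose objects are coherent families $X_j\to(P_s)_*X_i$.

### 2.3. Toposes and profunctors

We use the following standard results.

- **(T1)** Small weighted bilimits of accessible categories and accessible functors are accessible [13, Theorem 5.1.6].
- **(T2)** The coalgebras for a left exact comonad on an elementary topos form an elementary topos. A reflective subcategory of an elementary or Grothendieck topos with left exact reflector is a topos of the same kind. A locally presentable elementary topos is a Grothendieck topos. See [8, A4.2, A4.3, C2.2].
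- **(T3)** (Giraud) If $\mathcal C$ is a small full generating subcategory of a Grothendieck topos $\mathcal S$, then the restricted Yoneda functor $\mathcal S\to[\mathcal C^{\mathrm{op}},\mathbf{Set}]$ is fully faithful with a left exact left adjoint [6, IV.1.2.1].
- **(T4)** A cocomplete category with a small strong generator of objects whose hom-functors are cocontinuous is a presheaf category [10, Theorem 5.26].

A functor $T$ is *familial* if every $\operatorname{Hom}(X,T-)$ is a small coproduct of representables. Right adjoints are familial. A familial functor between presheaf categories is accessible and preserves connected limits. The next result is essentially that of [21] and [1].

**Proposition 2.1.** *Let $\mathcal O$ be the oplax limit of $E\colon\mathscr J^{\mathrm{co}}\to\mathbf{CAT}$.*

1. *If $E$ consists of Grothendieck toposes and accessible pullback-preserving functors, then $\mathcal O$ is a Grothendieck topos.*
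2. *If $E$ consists of presheaf categories and familial functors, then $\mathcal O$ is a presheaf category.*
3. *If $\mathscr J$ is finite and $E$ consists of elementary toposes and left exact functors, then $\mathcal O$ is an elementary topos.*

*Proof.* The forgetful functor $U\colon\mathcal O\to\mathcal P=\prod_iE_i$ is conservative. It creates colimits, and those limits which all the $s_*$ preserve.

In (1), $\mathcal O$ is locally presentable by (T1). The induced functor $U_1\colon\mathcal O\to\mathcal P/U1$ is conservative, cocontinuous and left exact. Hence it is comonadic, and (T2) applies.

In (2), $U_1$ also preserves all limits, so it has a left adjoint. This sends the representables of the presheaf category $\mathcal P/U1$ to a generator as in (T4).

In (3), $U$ is left exact, and has the right adjoint $Y\mapsto\bigl(\prod_i\lim_{s\in\mathscr J(i,j)^{\mathrm{op}}}s_*Y_i\bigr)_j$. So it is comonadic, and (T2) applies. ∎

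We identify $\mathbf{Prof}$ with the 2-category of categories $[\mathcal C,\mathbf{Set}]$, cocontinuous functors and natural transformations. It is self-dual, so it has $F$-weighted limits exactly when it has $F$-weighted colimits.

It has lax limits [16]. Explicitly, the lax limit of a diagram of profunctors $H_s\colon\mathcal C_i^{\mathrm{op}}\times\mathcal C_j\to\mathbf{Set}$ is the category of copresheaves on the *collage*. This has objects $(i,u)$ with $u\in\mathcal C_i$, and hom-sets $\operatorname{colim}_{s\in\mathscr J(i,j)}H_s(u,v)$.

## 3. Weak generics and pro-generic weights

We first assemble the factorizations (1.1) into a weight. Let $F^\dagger C$ be the category whose objects are pairs $(f,x)$ with $f\colon A\to C$ and $x\in FA$, and whose hom-sets are

$$F^\dagger\bigl((f,x),(g,z)\bigr)=\int^{h}\mathscr A(f,gh)\times F(hx,z).$$

We write $[h,\nu,\gamma]$ for a morphism. Composition is given by

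$$[h',\nu',\gamma']\,[h,\nu,\gamma]=[h'h,\ \nu'h\cdot\nu,\ \gamma'\cdot h'\gamma].$$

A 1-cell $k$ acts by $k(f,x)=(kf,x)$, and a 2-cell $\mu$ acts with components $[1,\mu f,1]$. There is a 2-natural transformation

$$\pi\colon F^\dagger\to F,\qquad (f,x)\mapsto fx,\qquad [h,\nu,\gamma]\mapsto g\gamma\cdot\nu_x.$$

**Definition 3.1.** An element $x$ is *weakly generic* if

$$\pi\colon\int^h\mathscr A(f,gh)\times F(hx,z)\longrightarrow F(fx,gz) \tag{3.1}$$

is bijective for all $f$, $g$ and $z$.

**Remark 3.2.** The fibre of (3.1) over $\alpha$ is the set of components of the category of factorizations of $\alpha$. A mixed left lifting in the sense of [19] is a terminal object of that category. Thus the lax el-generic objects of [19] are weakly generic.

Bijectivity of (3.1) is an exactness condition in the sense of Guitart [7]. The following theorem is close to the descriptions of cocompletions under Kleisli objects and collages in [12, 5]. We need this elementary form of it.

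**Theorem 3.3.** *For a weight $F$, the following are equivalent:*

1. *$F$ lies in the closure of the representables under lax colimits;*
2. *$F$ is equivalent to a single lax colimit of representables;*
3. *every element of $F$ is isomorphic to $fx$ for some weakly generic $x$.*

*Proof.* Clearly (2) implies (1).

$(1)\Rightarrow(3)$: The element $1_A$ of $\mathscr A(A,-)$ is weakly generic by the Yoneda lemma. Now let $L$ be the lax colimit of a diagram of weights $\Phi_i$, which we may take to be strict. If $x$ is weakly generic in $\Phi_i$, then (2.2) gives

$$\begin{aligned}L\bigl((i,fx),(j,gz)\bigr)&\cong\operatorname*{colim}_s\int^h\mathscr A(f,gh)\times\Phi_i\bigl(hx,\Phi(s)z\bigr)\\&\cong\int^h\mathscr A(f,gh)\times L\bigl((i,hx),(j,z)\bigr).\end{aligned}$$

Thus $(i,x)$ is weakly generic, and so (3) is preserved by lax colimits.

$(3)\Rightarrow(2)$: Let $\mathscr J\subseteq\operatorname{el}F$ be the full sub-2-category of weak generics, with projection $P$ to $\mathscr A$. By (2.2), the lax colimit of the $\mathscr A(P_i,-)$ is the full subweight of $F^\dagger$ on the pairs $(f,x)$ with $x\in\mathscr J$. On this subweight $\pi$ is fully faithful by definition, and essentially surjective by (3). ∎

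For $y\in FB$, the objects of the comma category $y\downarrow\pi$ are pairs $(p,\eta)$ with $p\in F^\dagger B$ and $\eta\colon y\to\pi p$. These are the approximations of Section 1.3.

**Definition 3.4.** A weight $F$ is *pro-generic* if for every $y\in FB$:

- **(P1)** the category $y\downarrow\pi$ is cofiltered;
- **(P2)** for every $g\colon B\to C$, the functor $y\downarrow\pi\to gy\downarrow\pi$ given by $(p,\eta)\mapsto(gp,g\eta)$ is initial.

Explicitly, (P2) says that for every $\alpha\colon gy\to\pi q$, the triples $(p,\eta,\theta\colon gp\to q)$ with $\pi\theta\cdot g\eta=\alpha$ form a connected category. We call these triples the *liftings* of $\alpha$.

**Lemma 3.5.** *Suppose that for each element $y$ there is a cofiltered diagram $(p_i,\eta_i)_{i\in I}$ in $y\downarrow\pi$ such that*

$$\operatorname*{colim}_iF^\dagger(gp_i,q)\to F(gy,\pi q),\qquad\theta\mapsto\pi\theta\cdot g\eta_i,$$

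*is bijective for all $g$ and $q$. Then $F$ is pro-generic.*

*Proof.* The hypothesis says that every functor $I\to gy\downarrow\pi$ is initial. Taking $g=1$ gives (P1), and cancellation of initial functors then gives (P2). ∎

Taking $I$ to be a point shows that the weights of Theorem 3.3 are pro-generic.

## 4. Gluing with a pro-generic weight

In this section $F$ is pro-generic, and $E\colon\mathscr A^{\mathrm{co}}\to\mathbf{CAT}$ is a 2-functor whose values have colimits of the shapes $(y\downarrow\pi)^{\mathrm{op}}$. We reflect oplax cones into strong ones. The method is modelled on the plus construction for sheaves and on the transfinite constructions of [9].

By (2.1), an oplax cone $X$ determines functors $\widetilde X\colon(F^\dagger C)^{\mathrm{op}}\to EC$, given by

$$\widetilde X(f,x)=f_*X_x,\qquad\widetilde X[h,\nu,\gamma]=\nu_*\cdot g_*X(h,\gamma).$$

They satisfy $\widetilde X(k-)=k_*\widetilde X(-)$. Define

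$$X^+_y=\operatorname*{colim}_{(p,\eta)\in(y\downarrow\pi)^{\mathrm{op}}}\widetilde Xp,$$

with coprojections $\mathrm{in}_{p,\eta}$. Let $e_y\colon X_y\to X_y^+$ be the coprojection at $((1,y),1)$.

**Lemma 4.1.** *The objects $X_y^+$ form an oplax cone, functorially in $X$, and $e\colon X\to X^+$ is a natural morphism of cones. Moreover:*

1. *for $f\colon A\to B$ and $x\in FA$, the map $m=\mathrm{in}_{(f,x),1}\colon f_*X_x\to X^+_{fx}$ satisfies*
$$m\cdot X(f,1)=e_{fx},\qquad X^+(f,1)\cdot m=f_*e_x;$$
2. *if $Y$ is strong, then $e$ induces a bijection $\operatorname{Hom}(X^+,Y)\to\operatorname{Hom}(X,Y)$.*

*Proof.* **Structure maps.** Let $(h,\gamma)\colon y\to z$. For $(q,\zeta)\in z\downarrow\pi$, choose a lifting $(p,\eta,\theta)$ of $\zeta\gamma\colon hy\to\pi q$, and put

$$X^+(h,\gamma)\cdot\mathrm{in}_{q,\zeta}=h_*(\mathrm{in}_{p,\eta})\cdot\widetilde X\theta. \tag{4.1}$$

The right side is unchanged along a morphism of liftings, so by (P2) it is independent of the choice. Given $\lambda\colon(q',\zeta')\to(q,\zeta)$, a lifting $\theta$ for $q'$ gives the lifting $\lambda\theta$ for $q$. Hence these maps form a cocone, and (4.1) defines $X^+(h,\gamma)$.

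**Coherence.** Each equation in (2.1) follows from a suitable choice of liftings. For the first, take $\theta=1$. For the second, choose $\theta'\colon kp'\to q$ for $(k,\delta)$, and then $\theta\colon hp\to p'$ for $(h,\gamma)$. The morphism $\theta'\cdot k\theta$ is a lifting for the composite. For the third, if $\theta'\colon h'p\to q$ is a lifting for $(h',\gamma')$, then $\theta'\nu_p$ is one for $(h,\gamma'\nu_y)$.

The lifting $[h,1,\gamma]\colon(h,y)\to(1,z)$ shows that $e$ is a morphism of cones. Naturality in $X$ is clear.

**Part (1).** The first equation holds because $[f,1,1]\colon(f,x)\to(1,fx)$ is a morphism under $fx$. The second is (4.1) with $p=(1,x)$ and $\theta=1$. Taking $\theta=1$ also gives, for any $\eta\colon y\to fx$,

$$\mathrm{in}_{(f,x),\eta}=X^+(1,\eta)\cdot m. \tag{4.2}$$

**Part (2).** The isomorphisms $Y(f,1)\colon Y_{fx}\to\widetilde Y(f,x)$ are natural in $(f,x)$, by (2.1). So the maps $Y(1,\eta)\,Y(f,1)^{-1}$ define a retraction $Y_y^+\to Y_y$ of $e_y$. By (1) and (4.2),

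$$\mathrm{in}_{(f,x),\eta}=e_y\cdot Y(1,\eta)\,Y(f,1)^{-1}.$$

Thus $e\colon Y\to Y^+$ is invertible. By naturality, every map $X\to Y$ therefore extends to $X^+$.

For uniqueness, let $\varphi\colon X^+\to Y$. By (1) and (4.2),

$$\varphi_y\cdot\mathrm{in}_{(f,x),\eta}=Y(1,\eta)\,Y(f,1)^{-1}\,f_*(\varphi_xe_x),$$

so $\varphi$ is determined by $\varphi e$. ∎

**Proposition 4.2.** *If $F$ is pro-generic, and $E$ consists of Grothendieck toposes and accessible pullback-preserving functors, then $\mathrm{Gl}(F,E)$ is a Grothendieck topos.*

*Proof.* The category $\mathcal O$ of oplax cones is an oplax limit over $\operatorname{el}F$. It is a Grothendieck topos by Proposition 2.1, with pointwise colimits and pullbacks. By (P1), the functor $X\mapsto X^+$ preserves pullbacks.

Choose a regular cardinal $\mu$ such that every $f_*$ preserves $\mu$-filtered colimits. Put $X^0=X$ and $X^{\alpha+1}=(X^\alpha)^+$, with transition maps $e$, and take colimits at limit ordinals. The functor $X\mapsto X^\mu$ preserves pullbacks.

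By Lemma 4.1(1), the chains $X^\alpha_{fx}$ and $f_*X^\alpha_x$ are interleaved, so $X^\mu$ is strong. By Lemma 4.1(2), $X\to X^\mu$ is a reflection into strong cones. A reflector always preserves the terminal object, so this one is left exact. Now apply (T2). ∎

## 5. A generic diagram of profunctors

Now let $F$ be any weight. For a 1-category $\mathscr A$, pseudofunctors into $\mathbf{Prof}$ correspond to Conduché functors over $\mathscr A$; see [17]. We use a two-dimensional form of this description, and build a diagram by adjoining objects as freely as possible.

### 5.1. Graded categories

**Definition 5.1.** A *graded category* $V$ consists of:

- a set of objects, each lying over an object of $\mathscr A$;
- for $u$ over $A$ and $v$ over $B$, a functor $V(u,v;-)\colon\mathscr A(A,B)\to\mathbf{Set}$;
- identities in $V(u,u;1)$, and associative, unital compositions $V(v,w;k)\times V(u,v;h)\to V(u,w;kh)$, natural in $h$ and $k$.

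Elements of $V(u,v;h)$ are *morphisms of degree $h$*.

In other words, $V$ is a category enriched in the bicategory with hom-categories $[\mathscr A(A,B),\mathbf{Set}]$ under convolution. The objects over $A$ and the morphisms of degree $1_A$ form a category $V(A)$.

We need two constructions. The category $V\otimes F$ has as objects the pairs $(u,x)$, with $u$ over $A$ and $x\in FA$. Its hom-sets are

$$(V\otimes F)\bigl((u,x),(v,z)\bigr)=\int^hV(u,v;h)\times F(hx,z),$$

with $[\psi,\delta][\varphi,\gamma]=[\psi\varphi,\delta\cdot k\gamma]$ when $\psi$ has degree $k$.

The graded category $V^\dagger$ has as objects over $A$ the pairs $(f,v)$, with $f\colon A\to B$ and $v$ over $B$. Its morphisms are

$$V^\dagger\bigl((f,v),(g,w);h\bigr)=\int^kV(v,w;k)\times\mathscr A(kf,gh),$$

composed by pasting. It contains $V$ fully, as the pairs $(1,v)$, and

$$V^\dagger\bigl(u,(g,v);h\bigr)=V(u,v;gh).$$

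Let $W$ be a full graded subcategory of $V$, and let $\varphi\colon u\to v$ have degree $g$. We call $\varphi$ *cartesian for $W$* if composition gives bijections $V(w,u;h)\to V(w,v;gh)$ for all $w\in W$. We call it *opcartesian for $W$* if composition gives bijections

$$\int^kV(v,w;k)\times\mathscr A(kg,h)\to V(u,w;h)$$

for all $w\in W$. For example, the canonical morphism $(g,v)\to v$ of degree $g$ in $V^\dagger$ is both cartesian and opcartesian for $V$.

**Lemma 5.2.** *Morphisms which are opcartesian for $W$ include the identities and are closed under composition. If $\varphi\colon u\to v$ is such a morphism, of degree $g$, then $[\varphi,1]\colon(u,x)\to(v,gx)$ induces a bijection on morphisms into each object of $W\otimes F$.*

*Proof.* All three claims are instances of the Yoneda lemma. For the last,

$$\int^hV(u,w;h)\times F(hx,z)\cong\int^{h,k}V(v,w;k)\times\mathscr A(kg,h)\times F(hx,z)\cong\int^kV(v,w;k)\times F(kgx,z).\qquad∎$$

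### 5.2. Adjoining objects

We use two ways of embedding $V$ fully in a graded category $V'$ with one new object $b$.

**Type I.** Let $g\colon B\to C$, and let $v$ lie over $C$. The new object lies over $B$. Its morphisms to and from $V$ are those of $(g,v)$ in $V^\dagger$. Its endomorphisms are freely generated, as in a Morita context:

$$V'(b,b;k)=\mathscr A(1,k)\sqcup N(k).$$

Here $N(k)$ consists of formal composites $\psi\otimes\varphi$ of morphisms $\varphi\colon b\to w$ and $\psi\colon w\to b$, with $w\in V$, together with a 2-cell from the composite degree to $k$. These are taken modulo naturality in the two degrees, and the relation $\psi\chi\otimes\varphi=\psi\otimes\chi\varphi$ for $\chi$ in $V$.

A composite $b\to w\to b$ is the formal one. The other composites which involve no endomorphism of $b$ are computed in $V^\dagger$. An element of $\mathscr A(1,k)$ acts through that 2-cell, and a formal composite acts through its two factors in turn. Associativity follows from associativity in $V^\dagger$.

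The canonical morphism $b\to v$ of degree $g$ is cartesian and opcartesian for $V$.

**Type II.** Let $f\colon A\to C$, and let $u$ lie over $A$. The new object lies over $C$. For $w\in V$ we put

$$V'(w,b;k)=\int^hV(w,u;h)\times\mathscr A(fh,k),\qquad V'(b,w;k)=\emptyset,\qquad V'(b,b;k)=\mathscr A(1,k).$$

We now iterate these extensions. For each $g\colon B\to C$, let $V^g$ have two objects, $r$ over $B$ and $r'$ over $C$. Each has endomorphisms $\mathscr A(1,-)$, and

$$V^g(r,r';-)=\mathscr A(g,-),\qquad V^g(r',r;-)=\emptyset.$$

Let $V_0$ be the disjoint union of all the $V^g$.

Choose an infinite cardinal $\lambda$ bounding the total sizes of $\mathscr A$ and $F$, and put $\kappa=\lambda^+$. Form a continuous chain $(V_\alpha)_{\alpha<\kappa}$, making at most one extension at each step. Arrange that every extension of either type, based at any object which ever appears, is made at unboundedly many stages.

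To do this, name in advance the object $b_\beta$ to be added to $V_\beta$. List the triples (type, 1-cell, name) so that each occurs $\kappa$ times, and skip an instruction when it does not make sense. Each $V_\alpha$ has size at most $\lambda$.

From now on, $V$ denotes the union of this chain. We write $I(g,v)\subseteq\kappa$ for the set of stages at which the type I extension for $(g,v)$ is made. Objects are ordered by age, with those of $V_0$ oldest.

**Lemma 5.3.** *The graded category $V$ has the following properties.*

1. *For each $\alpha$, an object with a morphism into $V_\alpha$ has one which is opcartesian for $V_\alpha$.*
2. *The objects $b_\beta$, for $\beta\in I(g,v)$, form a chain of degree $1$ morphisms over $v$, and*
$$\operatorname*{colim}_\beta V(w,b_\beta;h)\cong V(w,v;gh)\quad\text{for all }w\text{ and }h.$$
3. *For each $u$ we have $V(u,u;-)=\mathscr A(1,-)\sqcup N_u$. Every element of $N_u$ is obtained by applying a 2-cell to a composite through a strictly older object.*
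4. *For $u$ over $A$ and $f\colon A\to C$, there is a $b$ such that $\mathscr A(f,-)$ is a coproduct summand of $V(u,b;-)$.*

*Proof.* For (1), use induction on age. For an object of $V_\alpha$, take the identity. A later object of type II has no morphisms into $V_\alpha$. A later object $b$ of type I has a morphism $b\to v$, with $v$ older, which is opcartesian for $V_\alpha$. If $b$ has a morphism into $V_\alpha$, then so does $v$. We then compose with the morphism given by the inductive hypothesis.

For (2), the morphism $b_\beta\to v$ is cartesian for $V_\beta$. This gives unique transition maps over $v$. It also shows that $V(w,b_\beta;h)\to V(w,v;gh)$ is bijective as soon as $w\in V_\beta$.

Part (3) holds by construction. For (4), take a type II extension for $(f,u)$ and use (3). ∎

### 5.3. The diagram and its limits

By Lemma 5.3(2), the presheaf $V(-,v;g)$ on $V(B)$ is the colimit of the representables at the $b_\beta$. Consequently composition gives bijections

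$$\int^{u\in V(B)}V(u,v;g)\times V(w,u;h)\cong\operatorname*{colim}_\beta V(w,b_\beta;h)\cong V(w,v;gh).$$

The profunctors $V(-,-;h)$ therefore define pseudofunctors $D^V\colon\mathscr A\to\mathbf{Prof}$ and $E^V\colon\mathscr A^{\mathrm{co}}\to\mathbf{CAT}$, given by

$$\begin{aligned}D^VA&=[V(A),\mathbf{Set}],& (D^Vh)(d)(v)&=\int^uV(u,v;h)\times d(u),\\ E^VA&=[V(A)^{\mathrm{op}},\mathbf{Set}],& (h_*X)(v)&=\operatorname{Nat}\bigl(V(-,v;h),X\bigr).\end{aligned}$$

Every $h_*$ is a right adjoint.

Put $\mathcal C=V\otimes F$ and $\mathcal C_\alpha=V_\alpha\otimes F$. Call a presheaf $X$ on $\mathcal C$ a *sheaf*, and a copresheaf $d$ a *cosheaf*, if the respective maps

$$X(v,gy)\to\lim_{\beta\in I(g,v)}X(b_\beta,y),\qquad\operatorname*{colim}_{\beta\in I(g,v)}d(b_\beta,y)\to d(v,gy) \tag{5.1}$$

are bijective for all $g$, $v$ and $y$. No Grothendieck topology is assumed here. The sheaves form a small orthogonality class, so they are reflective and locally presentable. The cosheaves are closed under colimits and finite limits.

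**Proposition 5.4.** *The category $\mathrm{Gl}(F,E^V)$ is equivalent to the category of sheaves, and $\{F,D^V\}$, computed in $\mathbf{CAT}$, to the category of cosheaves. Moreover:*

1. *the left Kan extension $L_\alpha X$ of any presheaf on $\mathcal C_\alpha$ is a sheaf, and in particular all representable presheaves are sheaves;*
2. *the right Kan extension $R_\alpha p$ of any copresheaf on $\mathcal C_\alpha$ is a cosheaf.*

*Proof.* A lax cone on $D^V$ consists of sets $d(u,x)$, with a function $d(u,x)\to d(v,z)$ for each $\varphi\in V(u,v;h)$ and $\gamma\colon hx\to z$. The cone axioms say exactly that this is a functor on $\mathcal C$. Its structure map at $(g,1)$ has components

$$\int^uV(u,v;g)\times d(u,y)\to d(v,gy).$$

By Lemma 5.3(2), these are the second maps in (5.1). In the same way, oplax cones on $E^V$ are presheaves on $\mathcal C$, and their structure maps at $(g,1)$ are the first maps in (5.1).

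For $c\in\mathcal C$, write $H_c$ for the restriction of $\mathcal C(c,-)$ to $\mathcal C_\alpha$. Then

$$(L_\alpha X)(c)=\int^{c'}H_c(c')\times X(c'),\qquad(R_\alpha p)(c)=\operatorname{Nat}(H_c,p).$$

For $\beta\ge\alpha$ in $I(g,v)$, Lemma 5.2 shows that $(b_\beta,y)\to(v,gy)$ induces an isomorphism on $H$. Both Kan extensions therefore invert these morphisms, which gives (5.1). Finally, every representable presheaf is a left Kan extension from some $\mathcal C_\alpha$. ∎

## 6. The weights which glue toposes

Since the representables are sheaves, Giraud's theorem converts the abstract property of being a topos into exactness of the reflector. We now transfer this exactness to the weight.

**Theorem 6.1.** *For a weight $F$, the following are equivalent:*

1. *$F$ is pro-generic;*
2. *$\mathrm{Gl}(F,E)$ is a Grothendieck topos whenever $E$ consists of Grothendieck toposes and accessible pullback-preserving functors;*
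3. *the same holds whenever $E$ consists of Grothendieck toposes and accessible left exact functors;*
4. *the same holds whenever $E$ consists of presheaf categories and right adjoints.*

*Proof.* Proposition 4.2 gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear.

Assume (4). By Proposition 5.4, the sheaves on $\mathcal C$ form a Grothendieck topos containing the representables. These generate it, and the restricted Yoneda functor is the inclusion into presheaves. By (T3), the reflector $a$ is left exact.

**Comparison with the initial stage.** Put $\mathcal C_0^\dagger=V_0^\dagger\otimes F$. Both $\mathcal C_0^\dagger$ and $\mathcal C$ are full subcategories of $V^\dagger\otimes F$. By Lemma 5.2, $\mathcal C$ is reflective in this category. The reflector restricts to

$$\Pi\colon\mathcal C_0^\dagger\to\mathcal C_0,\qquad((k,v),z)\mapsto(v,kz).$$

For $q\in\mathcal C_0^\dagger$, let $S(q)$ be the restriction to $\mathcal C$ of the presheaf represented by $q$. The reflection gives a natural map $S(q)\to\mathcal C(-,\Pi q)$. For $q=((k,v),z)$, Lemma 5.3(2) gives

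$$S(q)(u,x)=\int^hV(u,v;kh)\times F(hx,z)\cong\operatorname*{colim}_{\beta\in I(k,v)}\mathcal C\bigl((u,x),(b_\beta,z)\bigr). \tag{6.1}$$

So the sheaf condition says that $a$ inverts $S(q)\to\mathcal C(-,\Pi q)$.

Let $S_!$ be the cocontinuous extension of $S$ to presheaves on $\mathcal C_0^\dagger$, and let $\Pi_!$ be left Kan extension of presheaves. Using Proposition 5.4(1), we obtain

$$aS_!\cong aL_0\Pi_!\cong L_0\Pi_!. \tag{6.2}$$

**Exactness.** Fix $(u,x)\in\mathcal C$. If $u$ has no morphism into $V_0$, then $S(q)(u,x)$ is empty for every $q$. Otherwise, Lemma 5.3(1) gives a morphism $u\to v'$, of some degree $f$, which has $v'\in V_0$ and is opcartesian for $V_0$. For $v\in V_0$ we then have

$$V(u,v;kh)\cong\int^lV_0(v',v;l)\times\mathscr A(lf,kh)=V_0^\dagger\bigl((f,v'),(k,v);h\bigr).$$

This bijection is composition with the degree $1$ morphism $u\to(f,v')$ in $V^\dagger$. By (6.1), the functor $q\mapsto S(q)(u,x)$ is therefore corepresented by $((f,v'),x)$.

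It follows that $X\mapsto(S_!X)(u,x)$ is either constantly empty or an evaluation functor. Hence $S_!$ preserves binary products and equalizers. By (6.2), so does $L_0\Pi_!$. Restricting to $\mathcal C_0$, so does $\Pi_!$.

For $c\in\mathcal C_0$, the set $(\Pi_!X)(c)$ is the colimit of $X$ over $(c\downarrow\Pi)^{\mathrm{op}}$. Apply exactness to products and equalizers of representables. This shows that every pair of objects, and every parallel pair, in $c\downarrow\Pi$ has a cone. The category is also nonempty, so it is cofiltered.

**The two conditions.** Fix $g\colon B\to C$ and $y\in FB$. The part of $\mathcal C_0$ coming from $V^g$ is the collage of $Fg$. That is, it consists of $FB$ and $FC$, with morphisms $gy\to z$ from the first to the second, and none in the other direction. Likewise, the corresponding part of $\mathcal C_0^\dagger$ is the collage of $F^\dagger g$, and $\Pi$ is induced by $\pi$.

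Thus the cofiltered category $(r,y)\downarrow\Pi$ is the collage of

$$G\colon y\downarrow\pi\to gy\downarrow\pi.$$

Any cone over a diagram which meets $y\downarrow\pi$ has its vertex in $y\downarrow\pi$. As this subcategory is nonempty, it is cofiltered, which is (P1).

Now let $j\in gy\downarrow\pi$. A cone over $j$ and an object of $y\downarrow\pi$ shows that $G\downarrow j$ is nonempty. Any two objects of $G\downarrow j$ form a cospan in the collage, and a cone over this cospan connects them. So $G$ is initial, which is (P2). ∎

**Corollary 6.2.** *Suppose $\mathscr A$ has finitely many cells and every $FA$ is finite. Then $F$ is pro-generic if and only if $\mathrm{Gl}(F,E)$ is an elementary topos for every diagram $E$ of elementary toposes and left exact functors.*

*Proof.* Necessity of pro-genericity follows from the proof above, since $\mathrm{Gl}(F,E^V)$ is locally presentable.

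Conversely, the oplax cones form an elementary topos by Proposition 2.1(3). The colimits defining $X^+$ are indexed by finite filtered categories. Such colimits are splittings of idempotents, so they exist and are preserved by every functor. In particular $X\mapsto X^+$ is left exact.

By (P2) and (4.1), the map $X^+(g,1)$ identifies with the comparison

$$\operatorname{colim}g_*\widetilde Xp\to g_*\operatorname{colim}\widetilde Xp,$$

and so is invertible. Thus $X^+$ is already strong. Lemma 4.1(2) and (T2) finish the proof. ∎

## 7. Limits of profunctors and familial gluing

For the next two lemmas, assume that $F$ is pointwise idempotent complete and that the category of cosheaves is equivalent to a presheaf category. Call a cosheaf an *atom* if it corresponds to a representable under this equivalence. Every cosheaf is then a colimit of atoms, and the hom-functor of an atom preserves coproducts and epimorphisms.

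**Lemma 7.1.** *Every atom is a retract of a corepresentable functor on $\mathcal C$.*

*Proof.* Let $t$ be an atom. We first find an element $\xi\in t(c)$ such that every map of cosheaves $d\to t$ whose image contains $\xi$ has a section. If there were none, we could choose for each element a map which hits it and has no section. The coproduct of these maps is an epimorphism. The identity of $t$ would then lift to one summand, a contradiction.

Take any $\alpha$ with $c\in\mathcal C_\alpha$. The element $\xi$ gives a map $\mathcal C_\alpha(c,-)\to t|_{\mathcal C_\alpha}$. Form the pullback

$$d=t\times_{R_\alpha(t|_{\mathcal C_\alpha})}R_\alpha\bigl(\mathcal C_\alpha(c,-)\bigr).$$

It is a cosheaf, by Proposition 5.4(2). On $\mathcal C_\alpha$, the projection $d\to t$ is the map given by $\xi$. So the projection has a section, which restricts to a section

$$s_\alpha\colon t|_{\mathcal C_\alpha}\to\mathcal C_\alpha(c,-).$$

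In particular $\xi$ generates $t|_{\mathcal C_\alpha}$, so $s_\alpha$ is determined by $s_\alpha(\xi)\in\mathcal C(c,c)$. This set has at most $\lambda$ elements. Hence $s_\alpha(\xi)$ takes the same value for an unbounded set of $\alpha<\kappa$. The corresponding sections are compatible, and their union is a section of $\mathcal C(c,-)\to t$. ∎

**Lemma 7.2.** *Every atom is isomorphic to $\mathcal C((u,x),-)$ for some $u$ and some weakly generic $x$.*

*Proof.* By Lemma 7.1, an atom $t$ is a retract of some $\mathcal C((u,x),-)$. Choose $u$ as old as possible, and let $\varepsilon$ be the corresponding idempotent on $(u,x)$.

By Lemma 5.3(3), the endomorphisms of $(u,x)$ are a copy of the monoid $F(x,x)$, together with morphisms which factor through some $(w,x')$ with $w$ older than $u$. If $\varepsilon$ were of the second kind, then $t$ would be a retract of $\mathcal C((w,x'),-)$, contrary to the choice of $u$. So $\varepsilon$ is an idempotent of $x$. After splitting it, we may assume $t=\mathcal C((u,x),-)$.

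By Lemma 5.3(2), the cosheaf condition for $t$ says that, for all $b$, $g$ and $z$, the map

$$\int^hM(gh)\times F(hx,z)\to\int^kM(k)\times F(kx,gz),\qquad[\varphi,\gamma]\mapsto[\varphi,g\gamma], \tag{7.1}$$

is bijective when $M=V(u,b;-)$. This map is natural in $M$, and both sides preserve coproducts in $M$. So it is also bijective for every summand of $V(u,b;-)$.

By Lemma 5.3(4), we may therefore take $M=\mathscr A(f,-)$ for any $f$. For this choice, (7.1) is the map (3.1). ∎

**Theorem 7.3.** *For a weight $F$, the following are equivalent:*

1. *$\mathbf{Prof}$ has all $F$-weighted limits, or equivalently all $F$-weighted colimits;*
2. *$\mathrm{Gl}(F,E)$ is a presheaf category whenever $E$ consists of presheaf categories and familial functors;*
3. *the same holds whenever $E$ consists of presheaf categories and right adjoints;*
4. *every element of $\overline F$ is a retract of $fx$ for some weakly generic element $x$ of $\overline F$;*
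5. *$\overline F\simeq\overline G$ for some lax colimit of representables $G$.*

*Proof.* Each condition depends only on $\overline F$, so we may assume that $F$ is pointwise idempotent complete.

$(4)\Rightarrow(5)$: Let $G\subseteq F$ be the full subweight on the elements $fx$ with $x$ weakly generic. Then $\overline G\simeq F$, and Theorem 3.3 applies to $G$.

$(5)\Rightarrow(1),(2)$: Replace $F$ by $G$. The limits in question become lax and oplax limits respectively. Now use the collage construction and Proposition 2.1(2).

Clearly (2) implies (3). It remains to deduce (4) from either (1) or (3).

Each of these conditions makes the cosheaves a presheaf category. Under (1), let $\mathcal L$ be the limit of $D^V$ in $\mathbf{Prof}$. Its universal property, tested on $\mathbf{Set}$, identifies $\mathcal L$ with the category of cosheaves.

Under (3), the category of sheaves is equivalent to some $[\mathcal B^{\mathrm{op}},\mathbf{Set}]$. Cocontinuous functors from sheaves to $\mathbf{Set}$ correspond to cocontinuous functors on presheaves which invert the maps

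$$\operatorname*{colim}_\beta\mathcal C(-,(b_\beta,y))\to\mathcal C(-,(v,gy)).$$

These are exactly the cosheaves, which therefore form the category $[\mathcal B,\mathbf{Set}]$.

So Lemma 7.2 applies. Let $y\in FB$, and take the object $r$ of $V^{1_B}\subseteq V_0$. Consider the cosheaf

$$d=R_0\bigl(\mathcal C_0((r,y),-)\bigr).$$

The identity element of $d(r,y)$ lies in the image of a map from an atom. Thus there are a weakly generic $x$, a morphism $s\colon(u,x)\to(r,y)$, and an element $i\in d(u,x)$ with $d(s)(i)=1$.

By Lemmas 5.3(1) and 5.2, the object $(u,x)$ has a reflection $(v,fx)$ in $\mathcal C_0$. The morphism $s$ factors through some $\bar s\colon(v,fx)\to(r,y)$. This forces $v=r$, since no other object of $V_0$ maps to $r$. The formula for $R_0$ now gives

$$d(u,x)=\mathcal C_0\bigl((r,y),(r,fx)\bigr)=F(y,fx),$$

and the equation $d(s)(i)=1$ becomes $\bar s\,i=1_y$. Hence $y$ is a retract of $fx$. ∎

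## 8. Examples

For conical limits, both criteria reduce to conditions on slice categories.

**Corollary 8.1.** *Let $\mathcal A$ be a small category.*

1. *Grothendieck toposes are closed under pseudolimits of shape $\mathcal A$ along accessible left exact functors if and only if every slice $\mathcal A/B$ is cofiltered.*
2. *$\mathbf{Prof}$ has conical limits of shape $\mathcal A$ if and only if every slice $\mathcal A/B$ has an initial object.*

*Proof.* For the terminal weight, both $F^\dagger B$ and $y\downarrow\pi$ are $\mathcal A/B$. The functor in (P2) is the projection

$$\mathcal A/B\cong(\mathcal A/C)/g\to\mathcal A/C.$$

It is initial when $\mathcal A/C$ is cofiltered. This proves (1).

The element over $A$ is weakly generic exactly when every morphism $A\to C$ is initial in $\mathcal A/C$. So Theorem 7.3(4) gives initial objects in all slices. Conversely, if all slices have initial objects, the projections above preserve and reflect them. If $A\to B$ is initial, then so is $1_A$, and hence so is every $A\to C$. This proves (2). ∎

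**Example 8.2.** Groupoids satisfy both conditions, while cospans and parallel pairs satisfy neither. The monoid $\mathbb N$ satisfies only the first. Thus the objects with a chosen isomorphism $X\cong TX$ form a Grothendieck topos, for any accessible pullback-preserving endofunctor $T$ of a Grothendieck topos. The case $TX=X\times X$ on $\mathbf{Set}$ is the Jónsson–Tarski topos. The corresponding limits do not all exist in $\mathbf{Prof}$.

**Example 8.3.** Let $T\colon\mathscr A\to\mathscr B$ be a pseudofunctor between small bicategories. Pointwise right Kan extensions along $T$ are limits weighted by the $\mathscr B(X,T-)$. So every diagram in $\mathbf{Prof}$ has such an extension exactly when all these weights satisfy Theorem 7.3(4). This includes every lax familial pseudofunctor of [19], for instance $\mathcal E\to\mathbf{Span}(\mathcal E)$.

One might expect the pro-generic weights to be generated by lax and filtered colimits. Every gluing theorem for Grothendieck toposes would then follow by combining oplax and cofiltered limits. We finish by showing that this is false.

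Let $\mathscr A$ have one object, with 1-cells $t^n$ for $n\ge0$. Its 2-cells $t^n\Rightarrow t^m$ are all functions $2^n\to2^m$ if $n>m$, only the identity if $n=m$, and none if $n<m$. Horizontal composition is cartesian product. Let $F$ be a small version of the category of nonempty finite sets, with the action $t^ny=2^n\times y$.

**Proposition 8.4.** *This weight $F$ is pro-generic. It does not lie in the smallest class of weights which contains the representables and is closed under lax colimits, filtered colimits, and replacing a weight by one with equivalent idempotent completion.*

*Proof.* **Pro-genericity.** Given $y$, choose for all large $n$ maps $\eta_n\colon y\to2^n$ and $\varepsilon_n\colon2^n\to y$ with $\varepsilon_n\eta_n=1$. The objects $p_n=(t^n,1)$ and the 2-cells $\eta_n\varepsilon_{n+1}$ form a tower in $y\downarrow\pi$. Its transition maps factor through $y$, so

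$$\operatorname*{colim}_nF(2^r\times2^n,w)\cong F(2^r\times y,w).$$

By Lemma 3.5, it suffices to show that the maps

$$\pi\colon F^\dagger\bigl((t^N,1),(t^m,z)\bigr)\to F(2^N,2^m\times z),\qquad N=r+n,$$

become bijective in the colimit over $n$. An element on the left is represented by a 2-cell $\nu\colon2^N\to2^m\times2^k$ and a function $\gamma\colon2^k\to z$. Fixing a surjective $\gamma$ shows that $\pi$ is surjective once $N>m+k$.

Suppose $(\nu,\gamma)$ and $(\nu',\gamma')$ have the same image. The pullback $2^k\times_z2^{k'}$ is then nonempty. Choose a surjection onto it from $2^l$, with $l>k,k'$, so that both projections from $2^l$ are 2-cells. The pair $(\nu,\nu')$ lifts to a function $2^N\to2^m\times2^l$. After moving along the tower until $N>m+l$, this function is also a 2-cell. It identifies the two elements in the coend.

**A normal form.** Let $G$ be an idempotent complete weight on $\mathscr A$ satisfying Theorem 7.3(4). A 2-cell $t^n\Rightarrow t^nt^k$ exists only when $k=0$. So for weakly generic $x$, formula (3.1) shows that

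$$t^n\colon G(x,x)\to G(t^nx,t^nx)$$

is bijective. Retracts of weak generics are weakly generic. Hence:

$$\text{every element of }G\text{ is isomorphic to }t^nx\text{ with }x\text{ weakly generic.}\tag{8.1}$$

If $F$ satisfied Theorem 7.3(4), the singleton $1$ would therefore be weakly generic. But a function $1\to t1$ has no factorization, since there is no 2-cell $t^0\Rightarrow tt^k$. So $F$ does not satisfy that condition.

**Non-generation.** It now suffices to prove that any weight $G$ in the stated class which admits a map to $F$ satisfies Theorem 7.3(4). We argue by induction on the construction of $G$.

The claim holds for representables. It is unaffected by idempotent completion, because $F$ is idempotent complete. If $G$ is a lax or filtered colimit of weights $G_i$, then each $G_i$ maps to $F$, and so satisfies the condition by induction. For a lax colimit, the claim follows from Theorem 7.3(1), since $G$-weighted limits are lax limits of $G_i$-weighted limits.

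For a filtered colimit, we may take the diagram to be strict and the $G_i$ to be idempotent complete. An element $y$ of $G$ maps to a nonempty finite set. So there is a largest $n$ such that $y\cong t^nx$ for some $x$. No representative of this $x$ in any $G_i$ is isomorphic to an element $tx'$. By (8.1), all its representatives are weakly generic. Both sides of (3.1) commute with filtered colimits, so $x$ is weakly generic in $G$. ∎
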